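\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Chebyshev's theorem for iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which types of iterated integrals on abelian coverings of the projective line reduce to multiple polylogarithms with algebraic arguments. They reduce exactly when every product of consecutive twisting factors has at most two branch points. The covering itself may have arbitrarily large genus. The main tool is a formula that evaluates a twisted iterated integral with a complex exponent as a sum of nested series over the quadrangulations of a polygon, extending Rudenko's formula. As an application, we show that the iterated beta integral of Hirose and Sato has a polylogarithmic expansion at a rational point if and only if its exponents lie in at most two classes modulo $\Z$.
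\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chebyshev's criterion vs the genus of the covering}

For $a,b\in\Q$, Chebyshev \cite{Ch} proved that $\int t^{a}(1-t)^{b}dt$ is elementary exactly when one of $a$, $b$, $a+b$ is an integer. In other words, a substitution must remove the radicals. What is the corresponding statement for iterated integrals
\[
I(a;\omega_1,\dots,\omega_n;b)=\int_{a<t_1<\dots<t_n<b}\omega_1(t_1)\cdots\omega_n(t_n)\,?
\]
The place of the logarithm is now taken by the hyperlogarithms, for which $\omega_i=dt/(t-a_i)$, or equivalently by the multiple polylogarithms. We call a holomorphic function \emph{polylogarithmic} if it is locally a polynomial in algebraic functions and in hyperlogarithms whose poles and endpoints are algebraic functions.

If one substitution removes all the radicals, that is, if the forms live on a covering of genus zero, then the iterated integral is polylogarithmic. This condition is not necessary. Hirose and Sato \cite{HS} traced Zagier's 2-3-2 formula back to the identity
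\begin{equation}\label{eq:HS}
I(z_0;F_{z_0,z_1},\dots,F_{z_n,z_{n+1}};z_{n+1})
=\pm\pi i\,I\Bigl(z_0;\frac{dt}{t-z_1},\dots,\frac{dt}{t-z_n};z_{n+1}\Bigr),
\end{equation}
where $F_{x,y}=dt/\sqrt{(t-x)(t-y)}$. Its left-hand side lives on a covering of large genus. They extended \eqref{eq:HS} to a translation invariance of \emph{iterated beta integrals}, and listed the genus zero cases in which it gives identities between hyperlogarithms.

The same question arises for Feynman integrals. There one asks at which rational parameters a hypergeometric function can be expanded in multiple polylogarithms \cite{KKWY}. Sufficient conditions have been obtained from nested sums and from rationalizing substitutions \cite{We,KK,BO}. Some integrals with non-rationalizable roots are known to be polylogarithmic \cite{HMS}. On the other hand, Brown and Duhr \cite{BD} showed, under a period conjecture, that a double integral of logarithmic forms need not be a combination of polylogarithmic values.

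\subsection{The criterion}

Call $\varphi$ a \emph{radical} if $\varphi^{M}\in\C(t)^{\times}$ for some $M\geq1$. Its \emph{branch points} are the points of $\PP^1$ at which its order is not an integer. Given radicals $\varphi_0,\dots,\varphi_n$, we say that $I(a;\omega_1,\dots,\omega_n;b)$ has \emph{type} $(\varphi_0,\dots,\varphi_n)$ if
\[
\omega_i\in\C(t)\,\frac{\varphi_{i-1}}{\varphi_i}\,dt\qquad(1\leq i\leq n).
\]
Every iterated integral of meromorphic forms on a finite abelian covering of $\PP^1$ is a sum of such integrals, by decomposing each form into eigenforms.

\begin{thm}\label{thm:main}
For radicals $\varphi_0,\dots,\varphi_n$, the following are equivalent.
\begin{enumerate}
\item Each quotient $\varphi_i/\varphi_j$ has at most two branch points.
\item The integral $\int R\,(\varphi_i/\varphi_j)\,dt$ is elementary for all $R\in\C(t)$ and all $i<j$.
\item Every iterated integral of type $(\varphi_0,\dots,\varphi_n)$ is a polylogarithmic function of $(a,b)$.
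\item The integral $I\bigl(a;\frac{\varphi_0}{\varphi_1}\frac{dt}{t-y_1},\dots,\frac{\varphi_{n-1}}{\varphi_n}\frac{dt}{t-y_n};b\bigr)$ is a polylogarithmic function of $(a,b,y_1,\dots,y_n)$.
\end{enumerate}
If the radicals and the forms depend algebraically on further variables and \textup{(1)} holds identically, then the integrals in \textup{(3)} are polylogarithmic in all the variables together.
\end{thm}

Thus the radicals only have to be removable one quotient at a time. For a given type, every obstruction is already visible in single integrals.

\begin{example}
Take $\varphi_i=(t-x_i)^{1/M}$ with distinct $x_0,\dots,x_n$. The forms live on a covering whose genus $g$ satisfies
\[
2g-2=M^{n}\bigl((n+1)(1-1/M)-2\bigr).
\]
For $n=2$ this is the Fermat curve of degree $M$. Nevertheless all integrals of this type are polylogarithmic, whatever their poles. Identity \eqref{eq:HS} evaluates one of them for $M=2$.

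On the other hand, the type $(t^{1/2},1,(t-1)^{1/3})$ violates (1). So the double integral in (4) is not polylogarithmic, although each of its two forms has an elementary primitive.
\end{example}

\subsection{Explanation by a sum over quadrangulations}

Consider a convex polygon with vertices $0,1,\dots,N$, where $N=2n+1$ and $n\geq1$. A \emph{quadrangulation} $\mathcal{Q}$ cuts it by diagonals into $n$ quadrilaterals, called cells. Write a cell as $C=(i,k,l,j)$ with $i<k<l<j$. We call $i$ its \emph{first vertex} and $(i,j)$ its \emph{base}. Unless $(i,j)=(0,N)$, there is a cell on the other side of the base, called the \emph{parent} of $C$. Given distinct points $z_0,\dots,z_N\in\C$, put
\[
c_C=\left(\frac{(z_i-z_j)(z_k-z_l)}{(z_i-z_k)(z_j-z_l)}\right)^{(-1)^i}.
\]
Let $e(\mathcal{Q})$ be the number of cells with even first vertex. A \emph{labelling} of $\mathcal{Q}$ assigns a positive integer $m_C$ to each cell so that, whenever $C'$ is the parent of $C$,
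\[
\begin{cases}
m_C\leq m_{C'} & \text{if $C$ and $C'$ have the same first vertex and it is odd},\\
m_C<m_{C'} & \text{otherwise}.
\end{cases}
\]
Finally, define the \emph{quadrangular integral} $Q_s(z_0,\dots,z_N)=I(z_0;\eta_1,\dots,\eta_n;z_N)$, where
\begin{equation}\label{eq:eta}
\eta_i=\left(\frac{(t-z_{2i-2})(z_N-z_{2i})}{(t-z_{2i})(z_N-z_{2i-2})}\right)^{s}d\log\frac{t-z_{2i-1}}{t-z_{2i}}.
\end{equation}

\begin{thm}[Quadrangulation formula]\label{thm:quad}
Let $\Re(s)>-1$. If $z_N$ is sufficiently close to $z_0$, then
\[
Q_s(z_0,\dots,z_N)=\sum_{\mathcal{Q}}(-1)^{e(\mathcal{Q})}\sum_{(m_C)}\prod_{C\in\mathcal{Q}}\frac{c_C^{\,m_C}}{m_C+s},
\]
where the inner sum runs over the labellings of $\mathcal{Q}$ and converges absolutely.
\end{thm}

For example, with $\Lambda(x,y)=\sum_{0<l<m}x^ly^m/((l+s)(m+s))$, we have
\[
Q_s(z_0,\dots,z_5)=\Lambda(c_{0123},c_{0345})-\Lambda(c_{1234},c_{0145})+\Lambda(c_{2345},c_{0125}).
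\]
For rational $s$, the right-hand side of Theorem \ref{thm:quad} is a sum of multiple polylogarithms at roots of cross-ratios. No uniformization of the covering is involved.

The combinatorics of the right-hand side is due to Rudenko \cite{Ru}; see also \cite{MR}. He used such sums to evaluate certain combinations of hyperlogarithms, which corresponds to expanding at $s=0$. He also used them, with square roots of the cross-ratios, to compute volumes of orthoschemes. What is added here is the twisted integral on the left, for arbitrary $s$, and the method of proof. We iterate a Schlesinger transformation in the sense of \cite{JM}. The idea of shifting the exponent was suggested by the contiguous relations of \cite{HS}.

\subsection{Application to iterated beta integrals}

The iterated beta integral of \cite{HS} is
\[
B(\boldsymbol{z};\boldsymbol{\alpha})=I(z_0;\omega_1,\dots,\omega_{n+1};z_{n+1}),\qquad
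\omega_i=\frac{dt}{(t-z_{i-1})^{\alpha_{i-1}}(t-z_i)^{1-\alpha_i}},
\]
continued meromorphically in $\boldsymbol{\alpha}=(\alpha_0,\dots,\alpha_{n+1})$. We regard the $z_i$ as independent variables. We say that a function $F(\boldsymbol{z};\boldsymbol{\alpha})$ has a \emph{polylogarithmic expansion} at $\boldsymbol{\alpha}^0$ if, for some nonzero holomorphic germ $h(\boldsymbol{\alpha})$, the product $hF$ is holomorphic at $\boldsymbol{\alpha}^0$ and all its Taylor coefficients are polylogarithmic in $\boldsymbol{z}$.

\begin{thm}\label{thm:beta}
The iterated beta integral has a polylogarithmic expansion at $\boldsymbol{\alpha}^0\in\Q^{n+2}$ if and only if the entries of $\boldsymbol{\alpha}^0$ lie in at most two classes of $\Q/\Z$.
\end{thm}

In the genus zero list of \cite[\S12]{HS}, at most three distinct points carry non-integral exponents. In Theorem \ref{thm:beta}, each of the two classes may contain any number of points.

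These results have limits. They concern functions, and say nothing about the transcendence of special values. When (1) fails, they do not decide whether an individual integral with special poles is polylogarithmic. Non-abelian coverings are not treated.

\subsection{Structure of the paper}

Part 1 proves Theorem \ref{thm:quad}. We realize $Q_s$ through a triangular differential system (Section \ref{sec:system}), shift $s$ by one (Section \ref{sec:shift}), and iterate the shift (Section \ref{sec:series}).

Part 2 derives the other results. After some generalities (Section \ref{sec:polylog}), we classify the types satisfying (1) (Section \ref{sec:class}). We then prove the two directions of Theorem \ref{thm:main} (Sections \ref{sec:suff} and \ref{sec:nec}) and Theorem \ref{thm:beta} (Section \ref{sec:beta}). The last section gives an application to linear differential equations.

\subsection{Paths and branches}

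Paths are straight segments avoiding the singularities, except possibly at their ends. Other paths are reached by analytic continuation. Powers are continued along the path, and the power in \eqref{eq:eta} is normalized to be $1$ at $t=z_N$.

\part{Quadrangular integrals}

\section{A triangular differential system}\label{sec:system}

Throughout this part, $\Re(s)>-1$, matrices are indexed by $0,\dots,N$, and $Z=\operatorname{diag}(z_0,\dots,z_N)$. For $i<j$ of opposite parity, put
\[
d_{ij}=\begin{cases}z_j-z_i & i\text{ even},\\ z_i-z_j & i\text{ odd}.\end{cases}
\]
By a \emph{pair} $(p,q)$ we mean two strictly upper triangular matrices such that $p_{ij}=0$ unless $i$ is even and $j$ is odd, and $q_{ij}=0$ unless $i$ is odd and $j$ is even. Then
\[
[p,Z]_{ij}=d_{ij}p_{ij},\qquad[Z,q]_{ij}=d_{ij}q_{ij}.
\]
To a pair we attach the system
\begin{equation}\label{eq:system}
u'\cdot(t-Z)=su+u\,p\,(t-Z)^{-1}[Z,q]
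\end{equation}
for a row vector $u(t)$ whose entries of odd index vanish. It has no pole at $z_N$, because the last row of $q$ is zero.

The system is triangular. It therefore has a unique solution along the segment from $z_0$ to $z_N$ such that $u_0=(t-z_0)^s$ and $u_i\to0$ as $t\to z_0$ for $i>0$. We call it the \emph{normalized solution}. For even $j>0$ it is given recursively by
\begin{equation}\label{eq:solve}
u_j(t)=(t-z_j)^s\sum_{i<k<j}p_{ik}q_{kj}\int_{z_0}^{t}\frac{u_i(\tau)}{(\tau-z_j)^{s}}\,d\log\frac{\tau-z_k}{\tau-z_j}.
\end{equation}
Put
\[
E_s(p,q)=\bigl(u(z_N)\,p\bigr)_N .
\]
Let $(p^{(0)},q^{(0)})$ be the pair for which $p^{(0)}+q^{(0)}$ has ones just above the diagonal and zeros elsewhere. By \eqref{eq:solve},
\begin{equation}\label{eq:QE}
E_s(p^{(0)},q^{(0)})=(z_N-z_0)^{s}\,Q_s(z_0,\dots,z_N).
\end{equation}

\section{A contiguous relation}\label{sec:shift}

In this section we raise $s$ by one, at the cost of changing the pair.

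\begin{prop}\label{prop:shift}
Given a pair $(p,q)$, define a pair $(\pi,\kappa)$ by $\pi_{ij}=p_{ij}/d_{ij}$ and $\kappa_{ij}=d_{ij}q_{ij}$. Put
\[
g=1-\frac{\pi\kappa}{s+1},\qquad p^{+}=g\pi,\qquad q^{+}=\kappa g^{-1}.
\]
Then $(p^+,q^+)$ is a pair, and $E_s(p,q)=E_{s+1}(p^{+},q^{+})$.
\end{prop}

\begin{proof}
The matrix $\pi\kappa$ is strictly upper triangular and supported on even indices. Hence $g$ is invertible and $(p^+,q^+)$ is a pair. Since $g$ commutes with $\pi\kappa$, we have $p^+q^+=\pi\kappa$.

Let $U$ be the normalized solution for $(s+1,p^+,q^+)$, and put
\[
u=Ug\,(t-Z)^{-1},\qquad V=Up^{+}(t-Z)^{-1}.
\]
Because $[Z,q^+]=q^+(t-Z)-(t-Z)q^+$, the equation for $U$ reads
\[
U'\cdot(t-Z)=(s+1)U-U\pi\kappa+Vq^+(t-Z).
\]
That is, $U'=(s+1)u+Vq^{+}$. Differentiating $u\cdot(t-Z)=Ug$, we get
\begin{equation}\label{eq:step1}
u'\cdot(t-Z)=U'g-u=su+(V-u\pi)\kappa .
\end{equation}
On the other hand, $[\pi,Z]=p$ gives
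\begin{equation}\label{eq:step2}
Up^{+}=u\cdot(t-Z)\pi=u\pi\,(t-Z)+up .
\end{equation}
Thus $V-u\pi=up\,(t-Z)^{-1}$. As $\kappa=[Z,q]$, equation \eqref{eq:step1} is exactly \eqref{eq:system}.

Moreover, $u_0=(t-z_0)^s$. For $i>0$, the entry $u_i$ tends to $0$ at $z_0$, because every entry of $U$ does. So $u$ is the normalized solution. The last entry of \eqref{eq:step2}, evaluated at $t=z_N$, is the claimed equality.
\end{proof}

\section{Series expansions}\label{sec:series}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Apply Proposition \ref{prop:shift} $m$ times to $(p^{(0)},q^{(0)})$, and call the result $(p^{(m)},q^{(m)})$. For $i<j$ of opposite parity, define $P_{ij}(m)$ by
\[
p^{(m)}_{ij}=d_{ij}^{-m}P_{ij}(m)\quad(i\text{ even}),\qquad
q^{(m)}_{ij}=d_{ij}^{\,m}P_{ij}(m)\quad(i\text{ odd}).
\]
The $m$-th step is
\[
p^{(m)}=\pi-\frac{\pi\kappa\pi}{m+s},\qquad q^{(m)}=\kappa+\frac{q^{(m)}\pi\kappa}{m+s},
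\]
where $\pi_{ij}=d_{ij}^{-m}P_{ij}(m-1)$ and $\kappa_{ij}=d_{ij}^{\,m}P_{ij}(m-1)$. For $C=(i,k,l,j)$ we have $c_C=\bigl(d_{ij}d_{kl}/(d_{ik}d_{lj})\bigr)^{(-1)^i}$. Hence
\begin{equation}\label{eq:rec}
P_{ij}(m)-P_{ij}(m-1)=\sum_{C=(i,k,l,j)}\frac{c_C^{\,m}}{m+s}\,P_{kl}(m-1)P_{lj}(m-1)\cdot
\begin{cases}-P_{ik}(m-1) & i\text{ even},\\ P_{ik}(m) & i\text{ odd},\end{cases}
\end{equation}
where the sum is over $i<k<l<j$ with alternating parities. Also $P_{i,i+1}(m)=1$, and $P_{ij}(0)=0$ for $j>i+1$.

A quadrangulation of the polygon $i,i+1,\dots,j$ consists of one cell $(i,k,l,j)$ and quadrangulations of the three polygons which that cell cuts off. Sum \eqref{eq:rec} over $m$ and use induction on $j-i$. We find that $P_{ij}(m)$ is the series of the theorem for this polygon, restricted to labels at most $m$.

It remains to let $m\to\infty$. Let $U^{(m)}$ be the normalized solution for $(s+m,p^{(m)},q^{(m)})$. By \eqref{eq:QE} and Proposition \ref{prop:shift},
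\begin{equation}\label{eq:rem}
Q_s=P_{0N}(m)+(z_N-z_0)^{-s}\sum_{i>0}U^{(m)}_i(z_N)\,p^{(m)}_{iN}.
\end{equation}
Let $z_0,\dots,z_{N-1}$ vary in small disjoint closed discs, and let $\delta=|z_N-z_0|$ be small. Every $d_{ij}$ other than $d_{0N}$ is then bounded away from $0$ and $\infty$. So every entry of $p^{(m)}$ and $q^{(m)}$ other than $p^{(m)}_{0N}$ is $O(A^m)$, with $A$ independent of $\delta$.

By \eqref{eq:solve}, for $i>0$ the value $U_i^{(m)}(z_N)$ is a finite sum of iterated integrals over a segment of length $\delta$. Each integrand is $(t_1-z_0)^{s+m}$ times a factor that is $O(A^m)$, after enlarging $A$. The last term of \eqref{eq:rem} is therefore $O((A^2\delta)^m)$, and it tends to zero for small $\delta$.

Finally, the cell with base $(0,N)$ carries the largest label and has $c_C=O(\delta)$, while the other $c_C$ are bounded. So the series converges absolutely for small $\delta$.
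\end{proof}

\begin{cor}\label{cor:rational}
Let $s=-k/M$ with integers $0\leq k<M$. For $z_N$ sufficiently close to $z_0$,
\[
Q_s(z_0,\dots,z_N)=\sum_{\mathcal{Q}}(-1)^{e(\mathcal{Q})}\sum_{(\xi_C):\ \xi_C^M=c_C}\ \prod_{C}\xi_C^{\,k}\ \sum_{(l_C)}\prod_{C}\frac{\xi_C^{\,l_C}}{l_C},
\]
where $(l_C)$ runs over the labellings of $\mathcal{Q}$. In particular, $Q_s$ is polylogarithmic.
\end{cor}

\begin{proof}
The sum of $\xi^{k+l}/l$ over the $M$-th roots $\xi$ of $c$ is $c^m/(m+s)$ if $l=Mm-k$ for an integer $m$, and is zero otherwise. The map $m\mapsto Mm-k$ preserves order and positivity, so the formula follows from Theorem \ref{thm:quad}.

Now split the innermost sum according to the equalities and the order among the $l_C$. Each part is a multiple polylogarithm of weight $n$ whose arguments are products of the $\xi_C$.
\end{proof}

\part{Consequences of the quadrangulation formula}

\section{Polylogarithmic functions}\label{sec:polylog}

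A holomorphic function on a connected open set is understood to be polylogarithmic if it has the required form near some point. It then has this form near every point outside a proper algebraic subset. Polylogarithmic functions form a ring that is stable under differentiation and analytic continuation.

We use the following standard description \cite{Go,Br}. On the space of distinct points $a_1,\dots,a_r\in\C$, consider the flat systems
\begin{equation}\label{eq:KZ}
dG=G\sum_{i<j}t_{ij}\,d\log(a_i-a_j),
\end{equation}
where the $t_{ij}=t_{ji}$ are constant strictly upper triangular matrices. Flatness means that $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The entries of the solutions of all such systems span exactly the $\C$-algebra generated by the $\log(a_i-a_j)$ and the convergent hyperlogarithms with poles and endpoints among the $a_i$.

The two lemmas of this section are of a familiar kind. We include their proofs.

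\begin{lem}[Specialization]\label{lem:spec}
Let $f(x,\lambda)$ be polylogarithmic, where $x$ is a tuple of variables. If $f$ has a locally uniform limit as $\lambda\to0$ along a ray, then the limit is polylogarithmic in $x$. Consequently, substituting algebraic functions into a polylogarithmic function, within a domain where it is holomorphic, gives a polylogarithmic function.
\end{lem}

\begin{proof}
Work near a general point $x$, and replace $\lambda$ by a suitable power. It suffices to show that $f$ has a convergent expansion
\[
f=\sum_{k\geq k_0}\sum_{l=0}^{L}f_{kl}(x)\,\lambda^k\log^l\lambda
\]
with polylogarithmic $f_{kl}$, since the limit is then $f_{00}$. Algebraic functions have such expansions. So we may assume that $f$ is an entry of a solution $G$ of \eqref{eq:KZ}, where the $a_i$ are distinct algebraic functions of $(x,\lambda)$.

Write $a_i-a_j=\lambda^{v_{ij}}w_{ij}(x,\lambda)$ with $w_{ij}$ holomorphic and nonzero. Put $R=\sum_{i<j} v_{ij}t_{ij}$. Since $R$ is nilpotent, the Frobenius method in $\lambda$ gives
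\[
G=G_0(x)\,\lambda^{R}\,H(x,\lambda),\qquad H(x,0)=1.
\]
The Taylor coefficients of $H$ are obtained by inverting $k+\operatorname{ad}R$ for $k\geq1$, so they are algebraic in $x$. Taking the constant term of the equation in $x$, we get
\[
dG_0=G_0\,\Omega_0,\qquad\Omega_0=\sum_{i<j}t_{ij}\,d\log w_{ij}(x,0).
\]

The $v_{ij}$ define an ultrametric on the indices. Let $T$ be a ball with at least two elements, let $v=\min_{i\neq j\in T}v_{ij}$, and let $T_1,T_2,\dots$ be its maximal proper subballs. Fix $i_0\in T$. For $i\in T_\mu$, the limit $b_\mu(x)$ of $(a_i-a_{i_0})/\lambda^v$ depends only on $\mu$. If $j\in T_\nu$ with $\nu\neq\mu$, then $w_{ij}(x,0)=b_\mu-b_\nu$. Therefore $\Omega_0=\sum_T\Omega_T$, where
\[
\Omega_T=\sum_{\mu<\nu}\Bigl(\sum_{i\in T_\mu,\ j\in T_\nu}t_{ij}\Bigr)d\log(b_\mu-b_\nu).
\]
By the flatness relations, each $\Omega_T$ again defines a system of the form \eqref{eq:KZ}, and the coefficients belonging to different balls commute. Hence $G_0$ is a constant matrix times a product of solutions of these systems, so it is polylogarithmic.

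For the last assertion, substitute $z(x)+\lambda c$ in place of $z(x)$, with a general constant vector $c$, and let $\lambda\to0$.
\end{proof}

\begin{lem}\label{lem:liouville}
Let $\omega$ be a meromorphic form without residues on a compact curve covering $\PP^1$. If $\int\omega$ is a polylogarithmic function of $t$, then $\omega$ is exact.
\end{lem}

\begin{proof}
By the description above, after passing to a finite covering with function field $K$, the function $\int\omega$ is a $K$-linear combination of iterated integrals of forms $d\log f$ with $f\in K^\times$. We may take these forms to be linearly independent over $\C$. Since they have only simple poles, they remain independent modulo $dK$.

If some forms are linearly independent modulo $dK$, then the iterated integrals of all words in them are linearly independent over $K$ \cite{DDMS}. So $\omega$ cannot be independent of the forms above modulo $dK$, and
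\[
\omega=dg+\sum_jc_j\,d\log f_j .
\]
By regrouping, we may assume that the $c_j$ are linearly independent over $\Q$. The vanishing of the residues then forces each $f_j$ to be constant. Taking the trace back to the original curve shows that $\omega$ is exact there.
\end{proof}

\section{Classification of the types satisfying (1)}\label{sec:class}

After a M\"obius change of $t$, we may assume that $\infty$ is neither a branch point nor a pole of any form under consideration. We do so in this section and the next.

\begin{prop}\label{prop:class}
Suppose that each $\varphi_i/\varphi_j$ has at most two branch points. Then one of the following holds.
\begin{enumerate}
\item[(a)] All the quotients are unbranched outside a common set of two points.
\item[(b)] All the quotients have rational squares and are unbranched outside a common set of three points.
\item[(c)] There are $s\in\Q$ and points $x_0,\dots,x_n$, not necessarily distinct, such that
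\[
\frac{\varphi_i}{\varphi_j}\in\C(t)\left(\frac{t-x_i}{t-x_j}\right)^{s}\qquad\text{for all }i,j.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_i$ be the divisor of $\varphi_i/\varphi_0$, with coefficients taken in $\Q/\Z$. Every difference $D_i-D_j$ has degree zero and is supported on at most two points, and $D_0=0$.

Assume that (a) fails. Then some $D_i$ equals $\sigma([p]-[q])$ with $\sigma\neq0$ and $p\neq q$, and some $D_j$ has a point $r\notin\{p,q\}$ in its support. Comparing with $D_i$, we see that any such $D_j$ is
\[
\text{either}\quad\sigma([p]-[r])\quad\text{or}\quad\sigma([r]-[q]).
\]
Replacing $(p,q,\sigma)$ by $(q,p,-\sigma)$ if necessary, we may assume that the first kind occurs. A divisor $\sigma'([p]-[q])$ with $\sigma'\neq0,\sigma$ would differ from it at three points, so no such divisor occurs.

If the second kind does not occur, every $D_j$ has the form $\sigma([p]-[x_j])$. This is (c), with $s\equiv-\sigma$.

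Otherwise, take any divisor of each kind. Their difference is $\sigma([p]+[q]-[r]-[r'])$, which forces $r=r'$ and $2\sigma=0$. This is (b).
\end{proof}

\section{Sufficiency of the criterion}\label{sec:suff}

Cases (a) and (b) have genus zero. Case (c) is handled by the following consequence of Part 1.

\begin{prop}\label{prop:generic}
Let $s\in\Q$ with $-1<s\leq0$, and put
\[
\theta_i=\left(\frac{t-x_{i-1}}{t-x_i}\right)^{s}d\log\frac{t-y_i}{t-x_i}.
\]
Then $K(a,b)=I(a;\theta_1,\dots,\theta_n;b)$ is polylogarithmic in the independent variables $a,b,x_0,\dots,x_n,y_1,\dots,y_n$.
\end{prop}

\begin{proof}
Introduce one more variable $w$. Up to a nonzero algebraic factor, the quadrangular integral $Q_s(w,a,x_0,y_1,x_1,\dots,y_n,x_n,b)$ equals
\[
J=\int_w^b\left(\frac{t-w}{t-x_0}\right)^{s}\left(\frac{1}{t-a}-\frac{1}{t-x_0}\right)K(t,b)\,dt .
\]
By Corollary \ref{cor:rational}, $J$ and all its analytic continuations are polylogarithmic.

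As a function of $a$, it is a Cauchy integral along the segment $[w,b]$. Its continuations to an interior point of the segment from the two sides differ by
\[
\pm2\pi i\left(\frac{a-w}{a-x_0}\right)^{s}K(a,b).
\]
Hence $K$ is polylogarithmic. The variable $w$ is removed by Lemma \ref{lem:spec}.
\end{proof}

\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(3)} and of the last assertion of Theorem \ref{thm:main}]
We allow the coefficients to be algebraic functions of further variables. Proposition \ref{prop:class} holds over this algebraically closed field, with the same proof.

In case (a), the forms are rational in $((t-p)/(t-q))^{1/M}$ for some $M$. In case (b), they are rational in $t$, $\sqrt{(t-q)/(t-p)}$ and $\sqrt{(t-r)/(t-p)}$. These generate the function field of a conic, which is rational. In both cases, partial fractions and integration by parts reduce the integral to hyperlogarithms with algebraic coefficients and arguments.

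In case (c), choose $-1<s\leq0$ and write
\[
\omega_i=\left(\frac{t-x_{i-1}}{t-x_i}\right)^s\rho_i,
\]
where $\rho_i$ is a rational form that is regular at $\infty$. By partial fractions and the residue theorem, $\rho_i$ is a linear combination of the forms
\[
\frac{\partial^k}{\partial y^k}\,d\log\frac{t-y}{t-x_i}\qquad(k\geq0),
\]
with $y$ evaluated at the poles of $\rho_i$. So the integral is a linear combination of derivatives of $K$ in the $y_i$, evaluated at algebraic values of the $x_i$ and $y_i$.

Some of these values may coincide. However, $K$ is holomorphic as long as the $x_i$ and $y_i$ stay off the path. Proposition \ref{prop:generic} and Lemma \ref{lem:spec} therefore finish the proof.
\end{proof}

\section{Necessity of the criterion}\label{sec:nec}

\begin{lem}\label{lem:three}
If a radical $\varphi$ has $r\geq3$ branch points, then $\int R\varphi\,dt$ is not polylogarithmic for some $R\in\C(t)$.
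\end{lem}

\begin{proof}
Let $U\subset\PP^1$ be the complement of the branch points, and consider
\[
d\colon\varphi\,\mathcal{O}(U)\longrightarrow\varphi\,\Omega^1(U).
\]
This complex computes the cohomology of a nontrivial local system of rank one on $U$. As $U$ has Euler characteristic $2-r$, the cokernel has dimension $r-2>0$.

Choose $\omega$ with nonzero class. On the cyclic covering defined by $\varphi$, it has poles only above the branch points. It has no residues there, because the local exponents of $\varphi$ are not integers. It is not exact, since the projection of a primitive to the eigenspace of $\varphi$ would lie in $\varphi\,\mathcal{O}(U)$. Now apply Lemma \ref{lem:liouville}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
(3)$\Rightarrow$(1). Call a type \emph{good} if it satisfies (3). Let $(\varphi_0,\dots,\varphi_n)$ be good, with $n\geq2$. Differentiating in $a$ or in $b$ shows that the type stays good when $\varphi_0$ or $\varphi_n$ is deleted.

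It also stays good when $\varphi_1$ is deleted. Indeed, put $f=\varphi_0/\varphi_1$. Then $df\in\C(t)f\,dt$, and
\[
I(a;f\omega_2,\omega_3,\dots,\omega_n;b)=I(a;df,\omega_2,\dots,\omega_n;b)+f(a)\,I(a;\omega_2,\dots,\omega_n;b).
\]
Repeating these deletions, we see that $(\varphi_i,\varphi_j)$ is good for all $i<j$. Fixing $a$ and applying Lemma \ref{lem:three} gives (1).

(1)$\Leftrightarrow$(2). Under (1), a substitution makes each integrand in (2) rational. Conversely, by Liouville's theorem, an elementary integral of an algebraic function is an algebraic function plus a linear combination of logarithms of algebraic functions. So (2) implies (1) by Lemma \ref{lem:three}.

(1)$\Rightarrow$(4). This is a case of the last assertion of the theorem, with the $y_i$ as further variables.

(4)$\Rightarrow$(3). The integral in (4) is holomorphic in each $y_i\in\PP^1$ away from the path. The Taylor coefficients of $1/(t-y)$ in $y$, taken at all points of $\PP^1$, span $\C(t)$. Hence (3) follows by differentiation and Lemma \ref{lem:spec}.
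\end{proof}

\section{Application to iterated beta integrals}\label{sec:beta}

We recall what we need from \cite[\S\S2--7]{HS}. Let $\hat B$ be $B$ divided by the beta integral formed from its first and last entries. This divisor is $(z_0-z_{n+1})^{\alpha_{n+1}-\alpha_0}$ times a nonzero meromorphic function of the exponents. Put
\[
\hat{\mathscr{B}}=\hat B\cdot(z_0-z_{n+1})^{\alpha_{n+1}-\alpha_0}\prod_{i=0}^{n}(z_i-z_{i+1})^{\alpha_i-\alpha_{i+1}}.
\]
A subscript $\hat\imath$ means that $z_i$ and $\alpha_i$ are deleted.
\begin{itemize}
\item \emph{Translation invariance.} The function $\hat B$ is unchanged when the same number is added to all the $\alpha_i$.
\item \emph{Contiguity.} For $n\geq1$, with $\boldsymbol{e}=(1,0,\dots,0)$,
\begin{equation}\label{eq:contig}
\alpha_0(z_0-z_1)B(\boldsymbol{z};\boldsymbol{\alpha}+\boldsymbol{e})=(\alpha_1-\alpha_0)B(\boldsymbol{z};\boldsymbol{\alpha})-B_{\hat1}(\boldsymbol{z};\boldsymbol{\alpha}).
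\end{equation}
\item \emph{Differential equation.} We have
\begin{equation}\label{eq:diff}
d\hat{\mathscr{B}}=\sum_{i=1}^{n}\hat{\mathscr{B}}_{\hat\imath}\,\vartheta_{i-1,i,i+1},
\end{equation}
where
\[
\vartheta_{ijk}=-x^{\alpha_i-\alpha_j-1}(1-x)^{\alpha_j-\alpha_k-1}dx,\qquad x=\frac{z_i-z_j}{z_i-z_k}.
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Let $\mathcal{E}$ be the ring of functions with a polylogarithmic expansion at $\boldsymbol{\alpha}^0$. It is stable under differentiation and continuation in $\boldsymbol{z}$. It contains the meromorphic germs in $\boldsymbol{\alpha}$ and the powers $(z_i-z_j)^{\pm\alpha_k}$. Hence either all of $B$, $\hat B$, $\hat{\mathscr{B}}$ lie in $\mathcal{E}$, or none does.

\emph{At most two classes.} By translation invariance, we may assume that the classes are among $0$ and $s$, and that $\alpha^0_{n+1}>0$. By \eqref{eq:contig} and induction on $n$, starting from the beta function at $n=0$, we may also assume that $\alpha_0^0<1$.

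The integral then converges. Locally uniformly in $(\boldsymbol{z},\boldsymbol{\alpha})$, it is the limit as $\lambda\to0$ of $I(a;\omega_1,\dots,\omega_{n+1};b)$, where
\[
a=z_0+\lambda(z_{n+1}-z_0),\qquad b=z_{n+1}-\lambda(z_{n+1}-z_0).
\]
By Lemma \ref{lem:spec}, it suffices to treat the Taylor coefficients of this incomplete integral.

At $\boldsymbol{\alpha}^0$ it has type $(\varphi_0,\dots,\varphi_{n+1})$ with $\varphi_i=(t-z_i)^{-\alpha^0_i}$. This type satisfies (1). Indeed, $\varphi_i/\varphi_j$ is branched at most at $z_i$ and $z_j$ if the two classes agree, and at one of these points and $\infty$ otherwise.

Write $\alpha_i=\alpha_i^0+\varepsilon_i$, $t_0=a$ and $t_{n+2}=b$. The integrand at $\boldsymbol{\alpha}$ is the integrand at $\boldsymbol{\alpha}^0$ multiplied by
\[
(a-z_0)^{-\varepsilon_0}(b-z_{n+1})^{\varepsilon_{n+1}}\prod_{i=0}^{n+1}\exp\Bigl(-\varepsilon_i\int_{t_i}^{t_{i+1}}\frac{dt}{t-z_i}\Bigr).
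\]
Expanding the exponentials inserts copies of the forms $dt/(t-z_i)$. This only repeats entries of the type, so (1) still holds. By Theorem \ref{thm:main}, all Taylor coefficients are polylogarithmic.

\emph{At least three classes.} Suppose that $\hat{\mathscr{B}}\in\mathcal{E}$. The $n$ ratios $x$ occurring in \eqref{eq:diff} are coordinates on the space of configurations modulo affine maps. Differentiating with respect to each of them gives $\hat{\mathscr{B}}_{\hat\imath}\in\mathcal{E}$. By iteration, the integral attached to any subsequence containing $0$ and $n+1$ lies in $\mathcal{E}$. We denote these integrals by their indices.

We claim that $\mathcal{E}$ contains a primitive of some $\vartheta_{ijk}$ for which $\alpha^0_i,\alpha^0_j,\alpha^0_k$ are pairwise incongruent modulo $\Z$. If $\alpha^0_0\not\equiv\alpha^0_{n+1}$, take $\hat{\mathscr{B}}(0,i,n+1)$ with $\alpha_i^0$ in a third class.

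Otherwise, choose $0<i<j<n+1$ such that $\alpha_0^0,\alpha_i^0,\alpha_j^0$ are pairwise incongruent. The function $G=\hat{\mathscr{B}}(0,i,j,n+1)$ satisfies
\[
dG=\hat{\mathscr{B}}(0,j,n+1)\,\vartheta_{0ij}+\hat{\mathscr{B}}(0,i,n+1)\,\vartheta_{i,j,n+1}.
\]
Move $z_j$ along the commutator of simple loops around $z_0$ and $z_{n+1}$. The forms $\vartheta$ and the function $\hat{\mathscr{B}}(0,i,n+1)$ return to themselves. The function $\hat{\mathscr{B}}(0,j,n+1)$ changes by a Pochhammer integral $c(\boldsymbol{\alpha})$, which is not identically zero. So the change in $G$, divided by $c(\boldsymbol{\alpha})$, is a primitive of $\vartheta_{0ij}$ lying in $\mathcal{E}$. This proves the claim.

Subtract from this primitive its value at a fixed configuration. The result $F\in\mathcal{E}$ is holomorphic at $\boldsymbol{\alpha}^0$. Power series with coefficients in a complex vector space form a torsion-free module over the scalar power series. Applying this to the space of functions modulo polylogarithmic ones, we see that $F(\boldsymbol{z};\boldsymbol{\alpha}^0)$ itself is polylogarithmic.

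By Lemma \ref{lem:spec}, the integral $\int x^{u-1}(1-x)^{v-1}dx$ is then polylogarithmic for some $u,v\in\Q$ with $u,v,u+v\notin\Z$. Its integrand has no residues. Up to a nonzero factor, its Pochhammer period is
\[
(1-e^{2\pi iu})(1-e^{2\pi iv})\frac{\Gamma(u)\Gamma(v)}{\Gamma(u+v)}\neq0,
\]
so it is not exact. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\section{Application to $\varepsilon$-expansions}

Finally, we restate the positive half of Theorem \ref{thm:main} for systems depending on a small parameter.

\begin{cor}
Let $A=\sum_{k\geq0}A_k\varepsilon^k$, where the $A_k$ are square matrices that are rational in $t$ and algebraic in some further variables. Suppose that $A_0$ is upper triangular with diagonal entries $\varphi_i'/\varphi_i$, where the $\varphi_i$ are radicals whose quotients have at most two branch points each. Then every coefficient of the solution $Y=\sum_kY_k\varepsilon^k$ of
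\[
Y'=YA,\qquad Y(a)=1,
\]
is polylogarithmic in $t$, $a$ and the further variables.
\end{cor}

\begin{proof}
Put $\Phi=\operatorname{diag}(\varphi_i)$ and $W=Y\Phi^{-1}$. Then $W'=W\tilde A$, where the $(i,j)$ entry of each coefficient of $\tilde A$ is a rational multiple of $\varphi_i/\varphi_j$. At $\varepsilon=0$, the matrix $\tilde A$ is strictly upper triangular.

In Picard's series for $W$, each power of $\varepsilon$ therefore involves only finitely many iterated integrals. Their types are sequences of the $\varphi_i$, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
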